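\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sh}{\mathscr S}
\newcommand{\Map}{\mathsf M}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Gluing random trees with \textsc{Skorokhod}'s $M_1$ topology:\\ causal maps coded by \textsc{Lévy} processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

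\begin{document}
\maketitle

\begin{abstract}
A càdlàg function on the circle codes two $\R$-trees, one below its graph and one above it. We glue them by means of parametric representations and study the continuity of this gluing. Our main result is that, for every \textsc{Lévy} process whose jumps are $p$-summable for some $p<2$, the glued distance is the least vertical variation of a path that avoids the jumps. \textsc{Björnberg, Curien \& Stefánsson} proved this for spectrally positive stable processes. We allow jumps of both signs and a Gaussian part, and we assume no scaling property. It follows that causal planar maps converge as soon as their coding walks converge to such a process. In particular, the hard multimer model with finite variance collapses to a segment, as these authors predicted, and two-sided $\alpha$-stable walks give new limits of \textsc{Hausdorff} dimension $\alpha\vee1$.
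\end{abstract}

\section{Introduction}

Causal maps are planar maps whose vertices are arranged in horizontal layers. They come from the Lorentzian gravity of \textsc{Ambjørn \& Loll} \cite{AL}, and \textsc{Di Francesco \& Guitter} \cite{DG} introduced a version with faces of arbitrary degrees, the \textit{hard multimer model}. \textsc{Curien, Hutchcroft \& Nachmias} \cite{CHN} showed that causal maps built on critical trees with finite variance collapse to a line. \textsc{Björnberg, Curien \& Stefánsson} \cite{BCS} then showed that multimer maps with a pure power tail of index $\alpha\in(1,2)$ converge to a non-trivial space, the \textit{stable shredded sphere}.

The proof in \cite{BCS} squeezes the graph distance between two distances defined from the coding process. The main work is to show that these two coincide for a spectrally positive stable process. This is not a deterministic fact, as a counterexample in \cite{BCS} shows, and to our knowledge it had not been proved for any other \textsc{Lévy} process with non-summable jumps. The multimer model with finite variance was also left as a prediction \cite[Section~1.3]{BCS}.

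Here we solve this identification problem for all \textsc{Lévy} processes whose jumps have \textsc{Blumenthal-Getoor} index less than $2$, and we deduce the scaling limits of the corresponding maps. Our starting point is an idea of \textsc{Aurillard} \cite{Aur}: a càdlàg function codes an $\R$-tree through any of its parametric representations, and this coding is continuous for the $M_1$ topology. The results are stated below, with full definitions in Sections~\ref{s:basics} and~\ref{s:gluing}. We refer to \cite{Aur} for $\R$-trees and the \textsc{Gromov-Hausdorff-Prokhorov} (GHP) topology, and to \cite{Ber} for \textsc{Lévy} processes.

\paragraph{Gluing the two $\R$-trees of a càdlàg loop.}
A \textit{loop} is a function $x\in D([0,1])$ with $x(1)=x(0)$, extended periodically. Its \textit{wall} at time $t$ is the open interval $J_t$ with endpoints $x(t-)$ and $x(t)$. Once its jumps are filled in, $x$ codes a lower tree and an upper tree. We glue these trees along the graph of $x$, but not along the walls, and obtain a compact measured metric space $\Sh_x$. For an integer-valued step function $S$, this space is a causal map $\Map(S)$ with one face of degree $2k$ for each jump of size $\pm k$.

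A path in $\Sh_x$ cannot cross a wall, which gives a lower bound on distances. We call $x$ \textit{tame} when this bound is attained on every time interval (Definition~\ref{d:tame}). We call a level $a$ \textit{thin} when $\{x=a\}$ can be covered by intervals with arbitrarily small total oscillation (Definition~\ref{d:thin}).

\begin{prop}\label{p:cont}
Let $x_n\to x$ be loops converging for the $M_1$ topology, with $x$ continuous at time $1$.
\begin{itemize}
\item[(i)] If the convergence also holds for $J_1$ and $x$ is tame, then $\Sh_{x_n}\to\Sh_x$ for the GHP topology.
\item[(ii)] If the largest jump of $x_n$ tends to $0$ and almost every level is thin for $x$, then $\Sh_{x_n}$ converges to the segment $[\inf x,\sup x]$ endowed with the occupation measure of $x$.
\end{itemize}
\end{prop}

\paragraph{Causal maps coded by \textsc{Lévy} processes.}
Let $X$ be a real \textsc{Lévy} process with Gaussian coefficient $\sigma\ge0$ and \textsc{Lévy} measure $\Pi$. Consider the assumption
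\begin{equation}\label{H}\tag{H}
\int (|y|^p\wedge1)\,\Pi(dy)<+\infty\quad\text{for some }p<2.
\end{equation}

\begin{thm}\label{t:tame}
Every \textsc{Lévy} process satisfying \eqref{H} is almost surely tame.
\end{thm}

Say that a random loop $\mathbf x$ is \textit{modelled on} $X$ if it is continuous at time $1$ and, for all $0<s<t<1$, the law of $(\mathbf x(s+r)-\mathbf x(s))_{r\le t-s}$ is absolutely continuous with respect to that of $(X_r)_{r\le t-s}$. Bridges and normalized excursions are the usual examples.

\begin{thm}\label{t:limit}
Let $S^n$ be random integer-valued step loops, and let $b_n\to+\infty$. Assume that $S^n/b_n$ converges in distribution, for $M_1$, to a loop $\mathbf x$ modelled on a \textsc{Lévy} process $X$. The following convergences hold in distribution for the GHP topology.
\begin{itemize}
\item If $S^n/b_n$ also converges for $J_1$ and \eqref{H} holds, then $b_n^{-1}\Map(S^n)\to\Sh_{\mathbf x}$.
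\item If the largest jump of $S^n/b_n$ tends to $0$ in probability, then $b_n^{-1}\Map(S^n)\to[\inf\mathbf x,\sup\mathbf x]$, with no assumption on $X$.
\end{itemize}
\end{thm}

The step distribution is allowed to depend on $n$. For a fixed one we get the next statement, where $n$ is restricted to the values for which the conditionings make sense.

\begin{cor}\label{c:stable}
The following convergences hold in distribution for the \textsc{Gromov-Hausdorff} topology.
\begin{itemize}
\item[(a)] Let $\mathscr G_n$ be the multimer map of \cite{BCS} associated with a centered law $\mu$ on $\{-1,0,1,\ldots\}$. If $\mu$ has variance $\varsigma^2\in(0,+\infty)$, then
\[
\frac1{\varsigma\sqrt n}\,\mathscr G_n\longrightarrow[0,\max\mathbf e],
\]
where $\mathbf e$ is a normalized Brownian excursion. More generally, if $\mu$ is attracted to a stable law of index $\alpha\in(1,2]$, then $\mathscr G_n$ suitably rescaled converges to this segment when $\alpha=2$, and to the stable shredded sphere when $\alpha<2$.
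\item[(b)] Let $(S_k)$ be an aperiodic random walk on $\Z$ such that $S_n/b_n$ converges to a strictly stable law of index $\alpha\in(0,2)$ with support $\R$. Let $S^n$ be $t\mapsto S_{\lfloor nt\rfloor}$ conditioned on $S_n=0$. Then $b_n^{-1}\Map(S^n)\to\Sh_{\mathbf x}$, where $\mathbf x$ is the stable bridge. Almost surely $\dim_H(\Sh_{\mathbf x})=\alpha\vee1$.
\end{itemize}
\end{cor}

\paragraph{Main ideas of the proof.}
The two distances, the squeezing of graph distances between them, and the idea of letting large faces control a discretized path are due to \cite{BCS}. We do not use their theorem or their bootstrapping argument. Given a path that avoids the walls, we must find one of almost the same length that crosses the graph finitely many times.
\begin{enumerate}
\item Along a typical horizontal line, crossing the graph costs nothing except at walls. This extends a subadditivity argument of \cite{CHN}.
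\item When $\sigma>0$, a path of bounded variation meets few walls, so it can be made piecewise horizontal. The count is modelled on the work of \textsc{Angel, Balka \& Peres} \cite{ABP} on increasing subsequences.
\item When $\sigma=0$, we take a parametric representation of the path itself. We keep its spatial component and replace its temporal component by the fastest admissible one, which is adapted to $X$. Fluctuation theory then gives scales at which each crossing of the graph pushes the path along a wall of large mean length. There can thus be only few crossings.
\end{enumerate}

\paragraph{Outline.}
Section~\ref{s:basics} introduces causal maps, paths and staircases. Section~\ref{s:gluing} defines $\Sh_x$ and proves Proposition~\ref{p:cont}. Section~\ref{s:limits} derives the other results from three lemmas on \textsc{Lévy} processes and comments on the method. These lemmas are proved in Section~\ref{s:lemmas}.

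\section{Basics on causal maps and walls}\label{s:basics}

\paragraph{Causal maps.}
Let $S$ be an integer-valued loop with finitely many jumps. To each of its intervals of constancy on the circle we attach a \textit{column}, which is a copy of $[\min S,\max S]$ with vertices at the integers. At each jump time $t$, we glue the two neighbouring columns at all heights outside $J_t$. The result is the planar map $\Map(S)$. We view its edges as unit segments, which makes no difference for scaling limits. Its measure is the law of the vertex at height $S(t)$ in the column of $t$, for a uniform time $t$.

The multimer map $\mathscr G_n$ is of this form. By \cite[Section~2.1]{BCS}, it is coded by a $\mu$-random walk $\mathcal E_n$ conditioned to first hit $-1$ at time $n+1$. Its vertices lie at half-integer heights, and horizontal moves are free except across a step from $a$ up to $b$, which blocks the heights between $a$ and $b$. Delete the last step of $\mathcal E_n$, and replace each step $k\ge0$ by two steps $-1$ and $k+1$ made within the same unit of time. This gives a loop $S^n$ at uniform distance at most $1$ from the time-scaled walk. The vertex sets of $\mathscr G_n$ and $\Map(S^n)$ are isometric, the height $j+\frac12$ becoming $j$.

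\paragraph{Paths and staircases.}
Let $x$ be càdlàg on an interval. We write $\Var$ for total variation, $\Var^\pm$ for its positive and negative parts, and $\osc(x;I)=\sup_Ix-\inf_Ix$. A \textit{step function} is a function that is constant on each open interval of a finite subdivision, with arbitrary values at the subdivision points.

\begin{defi}\label{d:tame}
A \emph{path} on $[s,t]$ is a function $g$ of bounded variation such that $g(r)\notin J_r$ for all $r\in(s,t]$. It is a \emph{staircase} if there is a finite subdivision such that, on each of its open intervals, $g$ is constant and either $g\ge x$ or $g\le x$. Let $V(s,a;t,b)$, resp.\ $D(s,a;t,b)$, be the infimum of
\[
|a-g(s)|+\Var(g)+|g(t)-b|
\]
over all paths, resp.\ all staircases. We say that $x$ is \emph{tame} if $V=D$.
\end{defi}

The function $D$ is $1$-\textsc{Lipschitz} in $a$ and $b$, and it is subadditive under concatenation. Using a single horizontal piece above or below the graph gives
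\begin{equation}\label{e:osc}
D(s,a;t,b)\le|a-b|+2\osc(x;[s,t))\qquad\text{if }b\notin J_t.
\end{equation}
Define the \textit{excess} of a path by $e(g;s,t)=D(s,g(s);t,g(t))-\Var(g;[s,t])$, so that $x$ is tame if and only if no path has positive excess. The excess is subadditive, and it is at most $2\osc(x;[s,t))$ by \eqref{e:osc}. Hence
\begin{equation}\label{e:local}
e(g;s,t)\le\liminf_{s'\downarrow s,\ t'\uparrow t}e(g;s',t').
\end{equation}
In particular \textit{tameness is local}: if $x$ is tame on every compact interval that avoids some locally finite set, then $x$ is tame.

\paragraph{Words.}
A \textit{word} of length $m$ is a sequence of integers $w_0,\ldots,w_m$ with steps $\pm1$.

\begin{lem}\label{l:word}
Let $g$ have bounded variation on $[s,t]$, and let $\eps>0$. There is a word of length $m\le\Var(g)/\eps+1$, with at most $\Var^-(g)/\eps+1$ down steps, and a non-decreasing map $j:[s,t]\to\{0,\ldots,m\}$, such that $j(s)=0$, $j(t)=m$ and $|g(r)-\eps w_{j(r)}|<\eps$ for all $r$.
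\end{lem}

\begin{proof}
Set $\theta(r)=\Var(g;[s,r])$. Filling in the jumps of $g$ linearly gives $g=f\circ\theta$, where $f$ is continuous and has the same positive and negative variations as $g$. Let $u_0=0$, and let $w_0$ be an integer nearest to $f(0)/\eps$. Let $u_{i+1}$ be the first time after $u_i$ at which $|f-\eps w_i|=\eps$, if any, and set $w_{i+1}=f(u_{i+1})/\eps$. Each step except the first uses a displacement $\eps$ of $f$. We conclude by taking $j(r)=\max\{i:u_i\le\theta(r)\}$.
\end{proof}

\paragraph{Thin levels.}
For a compact interval $I$, let $Z_a=\{r\in I:x(r)=a\text{ or }x(r-)=a\}$, which is compact. Let $h_a(x;I)$ be the infimum of $\sum_k\osc(x;I_k)$ over the finite covers of $Z_a$ by relatively open intervals $I_k\subset I$.

\begin{defi}\label{d:thin}
A level $a$ is \emph{thin} if it is not an endpoint of a wall and $h_a(x;I)=0$ for every compact interval $I$.
\end{defi}

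\begin{lem}\label{l:step}
Let $\gamma$ be a step function on $[s,t]$ whose values are thin levels. Then
\[
D(s,\gamma(s);t,\gamma(t))\le\Var(\gamma)+2\sum_{s<r\le t}\dist\bigl(\gamma(r),\R\setminus J_r\bigr).
\]
\end{lem}

\begin{proof}
By concatenation, and by \eqref{e:osc} near the subdivision points, we may assume that $\gamma$ is a constant $a$. Given $\eta>0$, cover $Z_a$ by the relative interiors of finitely many disjoint closed intervals with total oscillation at most $\eta$. We cross each of them above the graph, at total cost at most $2\eta$. Elsewhere $|x-a|$ is bounded away from $0$, so $x-a$ changes sign finitely many times, always by a jump. We stay at level $a$ and go round each of these walls by its nearest end.
\end{proof}

\section{Gluing $\R$-trees coded by a càdlàg loop}\label{s:gluing}

\subsection{Definition through parametric representations}

A \textit{parametric representation} $(\chi,\tau)$ of a loop $x$ is a continuous map from $[0,1]$ onto the completed graph of $x$, which is its graph together with the vertical segments at its jumps, traversed in the natural order. Here $\chi$ is the height and $\tau$ is the time. We use two known facts.
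\begin{itemize}
\item There is a one-to-one representation, and every other one is obtained from it by a non-decreasing onto change of parameter \cite[Lemma~3.4]{Aur}.
\item If $x_n\to x$ for $M_1$, then every representation of $x$ is a uniform limit of representations of the $x_n$ \cite[Theorem~12.5.1]{Whi}.
\end{itemize}
We view $\chi$ as a function on the circle $\mathbb T$, and set
\[
d^-(u,v)=\chi(u)+\chi(v)-2\max_A\min_A\chi,\qquad d^+(u,v)=2\min_A\max_A\chi-\chi(u)-\chi(v),
\]
where $A$ ranges over the two arcs between $u$ and $v$. These pseudo-distances define the \textit{lower tree} and the \textit{upper tree}, rooted at the minimum and at the maximum of $\chi$. Up to a cyclic shift, they are the trees that \cite{Aur} associates with $x-\inf x$ and $\sup x-x$. We call $u\in\mathbb T$ a \textit{contact point} if $\chi(u)\in\{x(\tau(u)-),x(\tau(u))\}$. For instance $\tau^{-1}(t)$ is a contact point, where $\tau^{-1}$ is the right-continuous inverse.

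\begin{defi}
Let $D^*_x$ be the largest pseudo-distance on $\mathbb T\times\{-,+\}$ that is bounded by $d^\pm$ on $\mathbb T\times\{\pm\}$ and vanishes between $(u,-)$ and $(u,+)$ for every contact point $u$. The space $\Sh_x$ is the associated quotient, endowed with the law of $(\tau^{-1}(t),-)$ for a uniform time $t$.
\end{defi}

By the first fact, $\Sh_x$ does not depend on the representation. For an integer-valued step loop $S$, the two trees are made of the parts of the columns lying below and above $S$, so that $\Sh_S=\Map(S)$. For a spectrally positive stable excursion, $\Sh_x$ is the shredded sphere of \cite{BCS}.

Let $a\in[\inf x,\sup x]$. We denote by $\pi(t,a)$ the ancestor of $\tau^{-1}(t)$ at height $a$, taken in the lower tree if $a\le x(t)$ and in the upper tree if $a\ge x(t)$. The point $\pi(t-,a)$ is defined in the same way from the other end of the jump.

\begin{lem}\label{l:arcs}
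For $0\le s<t<1$, we have $D_x^*\bigl(\pi(s,a),\pi(t,b)\bigr)=D(s,a;t,b)\wedge D(t,b;s+1,a)$.
\end{lem}

\begin{proof}
The maps $\pi(t,\cdot)$ and $\pi(t-,\cdot)$ are $1$-\textsc{Lipschitz}. Two contact points have the same ancestor at height $a$ as soon as $\chi-a$ has constant sign on an arc between them. A staircase may be truncated to $[\inf x,\sup x]$ without increasing its length. The inequality $\le$ follows.

Conversely, $D_x^*$ is the infimum of the lengths of finite chains whose links are geodesics in one of the trees and meet at contact points. To a link in the lower tree we attach its minimal height $\ell$, together with an arc, between the two corresponding contact points, on which $\chi\ge\ell$. We proceed symmetrically in the upper tree. Once lifted to $\R$, the successive arcs lead from $s$ to $t+k$ for some $k\in\Z$.

If $k\ge0$, the arcs cover $[s,t]$, and we give each point the level $\ell$ of the first arc that covers it. Since arcs end at contact points, each wall receives a single level, and this defines a staircase. Its levels occur in the same order along the chain, so it is not longer than the chain. If $k<0$, the same argument read backwards gives a staircase on $[t-1,s]$.
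\end{proof}

\subsection{Continuity of the gluing}

\begin{proof}[Proof of Proposition~\ref{p:cont}.]
Take a one-to-one representation $(\chi,\tau)$ of $x$, and representations $(\chi_n,\tau_n)$ of $x_n$ that converge uniformly to it. The tree distances $d_n^\pm$ then converge uniformly to $d^\pm$, as in \cite{Aur}. Since they bound $D^*_{x_n}$, these pseudo-distances are bounded and equicontinuous. Let $\Delta$ be a uniform limit along a subsequence. It is bounded by $d^\pm$ on $\mathbb T\times\{\pm\}$.

If $x$ is continuous at $t$, then $\tau_n^{-1}(t)\to\tau^{-1}(t)$. It follows that $\Sh_{x_n}$ converges along the subsequence, for the GHP topology, to the quotient by $\Delta$. It also follows that $\Delta$ identifies the two copies of $\tau^{-1}(t)$. Such points are dense among contact points, so $\Delta\le D_x^*$. It remains to identify $\Delta$.

\smallskip
(i) The points $\pi(s,a)$, with $s$ a continuity time and $a\in(\inf x,\sup x)\setminus\{x(s)\}$, are dense in $\Sh_x$. Suppose that $a<x(s)$. The corresponding point $\pi_n(s,a)$ of $\Sh_{x_n}$ is represented by some $(u_n,-)$, where $\chi_n(u_n)=a$ and $\chi_n\ge a$ on an arc from $u_n$ to $\tau_n^{-1}(s)$. Every limit point of $(u_n,-)$ therefore represents $\pi(s,a)$. The case $a>x(s)$ is symmetric. Thus, for two such points with $s<t$,
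\[
L:=\Delta\bigl(\pi(s,a),\pi(t,b)\bigr)=\lim D^*_{x_n}\bigl(\pi_n(s,a),\pi_n(t,b)\bigr).
\]
By Lemma~\ref{l:arcs} and a further extraction, there are staircases $g_n$ for $x_n$ on one fixed arc, say $[s,t]$, whose lengths tend to $L$.

By $J_1$ convergence, each jump time $r$ of $x$ is a limit of times $r_n$ such that $x_n(r_n-)\to x(r-)$ and $x_n(r_n)\to x(r)$. After a diagonal extraction, $g_n(r_n)\to g(r)\notin J_r$ for every jump time $r\in(s,t)$. Set $g(s)=a$ and $g(t)=b$. Then $g$ has variation at most $L$, and it extends to $[s,t]$ with the same variation. Hence $L\ge V(s,a;t,b)=D(s,a;t,b)$, and Lemma~\ref{l:arcs} gives $\Delta=D_x^*$.

\smallskip
(ii) For every $u$, the $D^*_{x_n}$-distance between $(u,-)$ and $(u,+)$ is at most twice the largest jump of $x_n$. So $\Delta\le D^*_\chi$, where $\chi$ is now regarded as a continuous loop.

A thin level of $x$ is thin for $\chi$. Indeed, outside a cover of $Z_a$ only finitely many walls contain $a$, and each of them adds one point to $\{\chi=a\}$. As $\chi$ has no wall, Lemmas~\ref{l:step} and~\ref{l:arcs} show that all the points at a given thin level are identified. Thin levels are dense, so $\Delta$ is at most the difference of heights. The reverse inequality holds for every $D^*_{x_n}$, hence for $\Delta$.
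\end{proof}

\section{Scaling limits of causal maps}\label{s:limits}

\subsection{Three lemmas and the main results}

The following lemmas are proved in Section~\ref{s:lemmas}.

\begin{lem}\label{l:thin}
For every \textsc{Lévy} process, almost surely, almost every level is thin.
\end{lem}

In the next two, $X$ is centered, has bounded jumps and satisfies \eqref{H}.

\begin{lem}\label{l:gauss}
If $\sigma>0$, then $X$ is almost surely tame.
\end{lem}

\begin{lem}\label{l:jump}
Assume that $\sigma=0$ and $\int|y|\,\Pi(dy)=+\infty$. For every $\eta>0$ there is a constant $C_\eta$ such that, almost surely, every path $g$ on every interval $[s,t]$ satisfies
\[
e(g;s,t)\le\eta\Var(g)+C_\eta\Var^-(g).
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:tame}.]
Remove from $X$ its jumps larger than $1$ in absolute value, and add an independent compound \textsc{Poisson} process with jumps $\pm1$ that makes it centered. The two processes differ by a locally constant function outside a locally finite set. Since tameness is local, we may assume that $X$ is centered with bounded jumps.

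Suppose first that $\int|y|\,\Pi(dy)<+\infty$, and let $g$ be a path. With the word of Lemma~\ref{l:word}, set
\begin{equation}\label{e:gamma}
\gamma_z(r)=\eps w_{j(r)}+z,\qquad z\in[0,\eps].
\end{equation}
By Lemma~\ref{l:thin}, for almost every $z$ this step function takes only thin values. It is within $2\eps$ of $g$, and $\Var(\gamma_z)\le\Var(g)+\eps$. Lemma~\ref{l:step} gives
\begin{equation}\label{e:excess}
e(g;s,t)\le5\eps+2\sum_{s<r\le t}\dist\bigl(\gamma_z(r),\R\setminus J_r\bigr).
\end{equation}
Each term of the sum is at most $|J_r|\wedge2\eps$, so the right-hand side tends to $0$ with $\eps$.

The case $\sigma>0$ is Lemma~\ref{l:gauss}. In the remaining case, Lemma~\ref{l:jump} applied to $X$ and to $-X$ gives $e\le\eta\Var+C_\eta(\Var^+\wedge\Var^-)$ on every interval. By the definition of total variation, there are subdivisions over which the sum of $\Var^+(g)\wedge\Var^-(g)$ is arbitrarily small. Subadditivity then yields $e(g;s,t)\le\eta\Var(g)$, and $\eta$ is arbitrary.
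\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:limit}.]
By Lemma~\ref{l:thin} and absolute continuity, almost every level is thin for $\mathbf x$ on the compact subintervals of $(0,1)$. It is then thin on the whole circle, since a level other than $\mathbf x(0)$ is not visited near time $0$. Under \eqref{H}, Theorem~\ref{t:tame} and locality show in the same way that $\mathbf x$ is tame. We conclude with \textsc{Skorokhod}'s representation theorem and Proposition~\ref{p:cont}, because $b_n^{-1}\Map(S^n)=\Sh_{S^n/b_n}$.
\end{proof}

\subsection{The stable and Gaussian cases}

\begin{proof}[Proof of Corollary~\ref{c:stable}.]
In (a), the rescaled walk $\mathcal E_n$ converges for $J_1$ to the normalized excursion of the limiting stable process \cite[Proposition~4.3]{Duq}. When the variance is finite, the scale is $\varsigma\sqrt n$ and the limit is $\mathbf e$. In (b), $S^n/b_n$ converges for $J_1$ to the stable bridge, as a consequence of the local limit theorem \cite{Lig}. These limits are modelled on the corresponding stable process (see \cite[Chapter~VIII]{Ber} and \cite{Cha}), which satisfies \eqref{H}. So Theorem~\ref{t:limit} gives all the convergences.

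We turn to the dimension. A stable process has finite $q$-variation on compact intervals for every $q>\alpha$ \cite{BG}. For $q>\alpha\vee1$, the part of $\chi$ corresponding to a compact subinterval of $(0,1)$ can thus be reparametrized into a $1/q$-\textsc{Hölder} function. Its two images in $\Sh_{\mathbf x}$ have dimension at most $q$. This gives the upper bound. The dimension is at least $1$ since $\Sh_{\mathbf x}$ contains a segment.

Let $A_k$ be the event that, before time $2^{-k\alpha}$, the process $X$ has a wall containing $(-2^{-k},2^{-k})$. By scaling, these events form a stationary sequence, and they have positive probability. By the ergodic theorem and \textsc{Blumenthal}'s zero-one law, they almost surely occur with positive frequency. The ratio of successive indices at which they occur therefore tends to $1$.

Fix $t\in(0,1)$ and $\eta>0$, and apply this on both sides of $t$. Almost surely, for all small $r$, there is a wall of $\mathbf x$ containing $(\mathbf x(t)-r,\mathbf x(t)+r)$ within time $r^{\alpha-\eta}$ on each side of $t$. By Lemma~\ref{l:arcs}, the open ball of radius $r$ around $\pi(t,\mathbf x(t))$ has mass at most $2r^{\alpha-\eta}$. \textsc{Fubini}'s theorem and the mass distribution principle give $\dim_H(\Sh_{\mathbf x})\ge\alpha$.
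\end{proof}

\subsection{Comments on the method}

\paragraph{On parametric representations.}
In \cite{BCS} the two trees are quotients of the time interval. This works because the jumps have one sign \cite[Lemma~3.6]{Aur}. With jumps of both signs these quotients need not be connected, and filling in the jumps provides the missing segments.

Parametric representations also let us treat jumps of the limit that come from many small steps. For example, let $C_n$ be the contour process of a rotated \textsc{Bienaymé} tree with index $\alpha\in(1,2)$. Once rescaled, it converges for $M_1$ to a time-reversed stable excursion \cite[Theorem~5.4]{Aur}. By Theorem~\ref{t:limit}, the quadrangulations $\Map(2C_n)$ converge to a segment, although this same excursion codes a shredded sphere. The $M_1$ limit alone thus does not determine the limit of the maps, and some assumption on the jumps is needed in Proposition~\ref{p:cont}.

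\paragraph{On what remains open.}
We do not know whether Theorem~\ref{t:tame} holds without \eqref{H}. In the finite variance case we identify the scaling limit only: we do not prove for multimers the almost linear lower bound on horizontal distances that \cite{CHN} gives for causal maps of trees.

\section{From paths to staircases}\label{s:lemmas}

\subsection{Lemma~\ref{l:thin}: almost every level is thin}

\begin{proof}[Proof of Lemma~\ref{l:thin}.]
We start with a Brownian motion $B$, following the idea of \cite{CHN}. Let $(\ell_u)$ be its inverse local time at $0$, and set $h(u)=h_0(B;[0,\ell_u])$. This is a subadditive functional of the \textsc{Poisson} process of excursions. It is integrable: cutting out the middle of the $N$ excursions that reach $\pm1$ gives $h(1)\le2(N+1)$.

By \textsc{Kingman}'s theorem, $h(n)/n$ converges to a constant. By scaling, $h(n)/n$ has the law of $h(1)$, so $h(1)$ is constant. Since $h(1)\le\osc(B;[0,\ell_1])$, which is arbitrarily small with positive probability, this constant is $0$. The \textsc{Markov} property then gives $h_a(B;[0,1])=0$ almost surely, for each $a$.

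Now set $\Psi(x;I)=\int h_a(x;I)\,da$, so that $\Psi(\sigma B;[0,1])=0$. The following properties come directly from the definition.
\begin{itemize}
\item $\Psi$ is subadditive in $I$, and $\Psi(\lambda x;I)=\lambda^2\Psi(x;I)$.
\item $\Psi(x;[s,t])\le\osc(x;[s,r))^2+\osc(x;[r,t])^2$ for $s<r\le t$.
\item $\Psi$ is upper semicontinuous for uniform convergence, because an open cover of $Z_a$ remains a cover after a small perturbation of $x$.
\end{itemize}
Write $X=\sigma B+Y$, and let $Y^\delta$ be $Y$ without its jumps larger than $\delta$ in absolute value. Cut $[0,1]$ into $n$ equal intervals $I_k$. \textsc{Doob}'s inequality gives
\begin{equation}\label{e:doob}
\limsup_n\ n\,\E\bigl[\osc(Y^\delta;I_1)^2\bigr]\le C\int_{|y|\le\delta}y^2\,\Pi(dy).
\end{equation}
In particular $\sqrt n\osc(Y;I_1)\to0$ in probability, so $n\Psi(X;I_1)\to0$ in probability by semicontinuity. For large $n$, each $I_k$ contains at most one jump larger than $\delta$, and then
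\[
\Psi(X;[0,1])\le\sum_k\Psi(X;I_k)\wedge4\osc(\sigma B;I_k)^2+4\sum_k\osc(Y^\delta;I_k)^2.
\]
The mean of the first sum tends to $0$ by uniform integrability. Using \eqref{e:doob} and letting $\delta\to0$, we get $\Psi(X;[0,1])=0$. The same holds on every unit interval, and only countably many levels are endpoints of walls.
\end{proof}

\subsection{Lemma~\ref{l:gauss}: processes with a Gaussian part}

\begin{proof}[Proof of Lemma~\ref{l:gauss}.]
By locality we may work on $[0,1]$. Fix an integer $k$ such that $k(2/p-1)>2$. For a large integer $R$, set $\rho_i=R^{-i}$ and $\eps=\rho_k^{2/p}$. An \textit{$i$-interval} is an interval of the form $(l\rho_i^2,(l+1)\rho_i^2]\subset(0,1]$. We claim that the following hold with probability tending to $1$ as $R\to+\infty$.
\begin{itemize}
\item[(1)] For every $i<k$, every $i$-interval $I$ and every $a\in\rho_{i+1}\Z\cap[-R,R]$, at most $R\log^2R$ of the $(i+1)$-intervals in $I$ contain a time $r$ at which $X_r$ or $X_{r-}$ is within $2\rho_{i+1}$ of $a$.
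\item[(2)] For every $k$-interval $I$, we have $\sum_{r\in I}(|J_r|\wedge\eps)^2\le\eps^2\log^2R$.
\end{itemize}
For (1), note that $X_t$ has a density bounded by $C/\sqrt t$, and that $\E[\osc(X;[0,\rho^2])]\le C\rho$. Given the past at the start of an $(i+1)$-interval, the $l$-th next one is thus counted with probability at most $C/\sqrt l$. The conditional mean of the remaining count is at most $CR$. By \textsc{Markov}'s inequality and the \textsc{Markov} property, the count exceeds $2CRl$ with probability at most $2^{-l}$.

For (2), the exponential formula bounds $\E[\exp(\sum_{r\in I}(|J_r|/\eps)^2\wedge1)]$ by $\exp(C\rho_k^2\eps^{-p})=e^C$. In both cases a union bound over polynomially many choices proves the claim. So almost surely (1) and (2) hold for infinitely many $R$, and we take such an $R$.

Let $g$ be a path with variation $L$. Let $N_i$ be the number of $i$-intervals that contain a time $r$ at which $X_r$ or $X_{r-}$ is within $\rho_i$ of $g(r)$. On such an interval $I$, the range of $g$ is within $\rho_{i+1}$ of a set of at most $2+\Var(g;I)/\rho_{i+1}$ points of $\rho_{i+1}\Z$. By (1),
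\[
N_{i+1}\le R\log^2R\,\bigl(2N_i+LR^{i+1}\bigr).
\]
As $N_0\le1$, we get $N_k\le R^{k+2}$ when $R$ is large.

We now average \eqref{e:excess} over $z\in[0,\eps]$. Since $g(r)\notin J_r$, a wall contributes only if one of its endpoints is within $2\eps\le\rho_k$ of $g(r)$. It then contributes at most $2(|J_r|\wedge\eps)$, for a set of $z$ of measure at most $|J_r|\wedge\eps$. By (2),
\[
e(g;s,t)\le5\eps+4\eps N_k\log^2R\le5\eps+4R^{k+2-2k/p}\log^2R,
\]
and this tends to $0$.
\end{proof}

\subsection{A scale at which walls push}

In the rest of the paper $X$ is as in Lemma~\ref{l:jump}, and we take $p\in(1,2)$ in \eqref{H}. Being centered, $X$ oscillates. If $T$ is its first passage time above $d>0$, let $B_d^+=d-X_{T-}$ be the undershoot and $O_d^+=X_T-d$ the overshoot. Let $B_d^-$ and $O_d^-$ be the same quantities for $-X$.

\begin{lem}\label{l:push}
For every integer $M$ there is $K\ge M$ such that, for some arbitrarily small $\eps$, one of the following holds:
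\begin{itemize}
\item[(a)] $\E\bigl[(B_d^-/\eps)\wedge K\bigr]\ge M$ for all $d\in[\eps,(M+2)\eps]$;
\item[(b)] $\E\bigl[(O_d^+/\eps)\wedge K\,;\,B_d^+>3\eps\bigr]\ge M$ for all $d\in[\eps,3\eps]$.
\end{itemize}
\end{lem}

\begin{proof}
\textit{Two inequalities.} Let $U$ and $\widehat U$ be the renewal functions of the ascending and descending ladder height processes. They are non-decreasing and subadditive. With a suitable normalization, \cite[Theorem~VI.20]{Ber} states that the mean occupation measure $G_d$ of $d-X$ before time $T$ is given by
\[
\int\phi\,dG_d=\int_{[0,d]}U(dz)\int_{[0,\infty)}\widehat U(dy)\,\phi(d-z+y).
\]
Write $\overline\Pi(y)=\Pi((y,\infty))$. By the compensation formula, $\P(B_d^+\in dv,O_d^+>h)=G_d(dv)\overline\Pi(v+h)$. For $h\ge0$ and $0<v<A-d$, it follows that
\begin{align*}
\P(O_d^+>h+A,\ B_d^+\le v)&\le U(d)\,\widehat U(v)\,\overline\Pi(h+A),\\
\P(O_d^+>h,\ B_d^+>v)&\ge U(d)\bigl(\widehat U(A-d)-\widehat U(v)\bigr)\overline\Pi(h+A).
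\end{align*}
Hence
\begin{equation}\label{e:compare}
\P(O_d^+>h+A)\le\frac{\widehat U(A-d)}{\widehat U(A-d)-\widehat U(v)}\ \P(O_d^+>h,\ B_d^+>v).
\end{equation}
Next, let the ladder height process make successive passages, each by a height $d$, and let $N$ be the number of them needed to exceed $r$. \textsc{Wald}'s identity gives both $\E[N]\,U(d)\le U(r+d)$ and $\E[N]\,\E[(d+O_d^+)\wedge r]\ge r$. Therefore
\begin{equation}\label{e:wald}
\E[O_d^+\wedge r]\ge\frac{r\,U(d)}{U(r+d)}-d.
\end{equation}
Both inequalities hold for $-X$, with $U$ and $\widehat U$ exchanged.

\smallskip
\textit{Choice of scales.} Set $F=U\widehat U$. The \textsc{Burkholder-Davis-Gundy} inequality gives $\E[\sup_{[0,t]}|X|^p]\le Ct$, so the mean exit time from $[-y,y]$ is at least $cy^p$. It is also at most $G_y([0,2y])\le2F(y)$. Thus $F(y)\ge cy^p/2$.

On the other hand $1\ge\int G_y(dv)\overline\Pi(v)\ge F(y)\overline\Pi(2y)$, and the same holds for the negative jumps. Since $\int|y|\,\Pi(dy)=+\infty$, this forces $\liminf_{y\to0}F(y)/\sqrt y=0$.

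We select scales in the manner of \textsc{Pólya} peaks. Fix $q\in(p,2)$, and call $y=2^{-j}$ a \textit{peak} if $F(2^ly)\le2^{lq}F(y)$ for all $0\le l\le j$. There are arbitrarily small peaks, because $F(y)/y^q\to+\infty$ as $y\to0$. If $y$ is a peak and $F(y)<\sqrt2F(y/2)$, then $y/2$ is a peak too. This cannot go on forever, by the previous paragraph. So there are peaks $y_n\to0$ such that $F(y_n)\ge\sqrt2F(y_n/2)$.

From now on we measure lengths in units of $y_n$. Set $U_n(y)=U(y_ny)/U(y_n)$ and define $\widehat U_n$ in the same way. By subadditivity both lie between $y/(1+y)$ and $1+y$. Along a subsequence they converge, at continuity points, to non-decreasing functions $u$ and $\widehat u$ on $(0,\infty)$. Our choice of $y_n$ ensures that
\[
u(y)\,\widehat u(y)\le Cy^q\ \text{ for }y\ge1,\qquad\text{and that $u$ or $\widehat u$ is not constant.}
\]
We shall take $\eps=sy_n$, for a fixed $s>0$ and all large $n$. There are three cases.

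\smallskip
\textit{Case 1: $\widehat u$ is constant.} Then $u$ is not. We can choose $v$, $A$ and $C$ such that the ratio in \eqref{e:compare} for $-X$ is at most $C$, for all $d\le1$ and large $n$. Let $s\le1/(M+2)$. For every fixed $r$, \eqref{e:wald} gives $\E[O_d^-\wedge r]\ge r-1-o(1)$, uniformly in $d\in[s,1]$. Taking $r$ large, we get $\P(O_d^->A)\ge1/2$ for large $n$. Then \eqref{e:compare} with $h=0$ gives $\P(B_d^->v)\ge1/(2C)$. As $v$ and $C$ do not depend on $s$, property (a) holds with $K=v/s$ once $s$ is small enough.

\smallskip
\textit{Case 2: $\widehat u$ is not constant and $\liminf_{y\to\infty}u(y)/y=0$.} We can choose $s$, $A$ and $C$ such that, with $v=3s$, the ratio in \eqref{e:compare} is at most $C$ for all $d\in[s,3s]$ and large $n$. Integrating over $h\in[0,r]$ gives
\[
\E[O_d^+\wedge r\,;\,B_d^+>3s]\ge\frac{\E[O_d^+\wedge r]-A}{C}.
\]
By \eqref{e:wald}, a suitable fixed $r$ makes this larger than $Ms$ for all large $n$. So (b) holds with $K=r/s$.

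\smallskip
\textit{Case 3: there is $\lambda\in(0,1]$ such that $u(y)\ge\lambda y$ for $y\ge1$.} Take $s=1$ and $d\in[1,M+2]$. Since $\widehat u(y)\le Cy^{q-1}/\lambda$, \eqref{e:wald} shows that $\E[O_d^-\wedge r]$ is as large as we wish, for a suitable fixed $r$ and all large $n$.

There is $A_0$, independent of $r$, such that $U_n(A-d)\ge\lambda A/2$ and $U_n(\lambda A/8)\le\lambda A/4$ for all $A\in[A_0,r]$ and large $n$. For these $A$, \eqref{e:compare} for $-X$ gives $\P(O_d^->A)\le2\,\P(B_d^->\lambda A/8)$. Integrating over $A$, we obtain
\[
\E[O_d^-\wedge r]\le A_0+\frac{16}\lambda\,\E[B_d^-\wedge r].
\]
So (a) holds with $K=r$ large enough.
\end{proof}

\subsection{Lemma~\ref{l:jump}: changing the temporal component}

\begin{proof}[Proof of Lemma~\ref{l:jump}.]
By \eqref{e:local} it is enough to treat one rational starting time $s$. Fix an integer $M\ge6$, and take $K$ and $\eps$ from Lemma~\ref{l:push}.

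\smallskip
\textit{The fastest reading of a word.} Fix a deterministic word of length $m$ with $\beta$ down steps, and extend it by infinitely many up steps. Its $i$-th \textit{window} is $W_i=(\eps w_i-\eps,\eps w_i+\eps)$. Define an adapted non-decreasing index by $i(s)=0$ and, at each jump time $r>s$,
\[
i(r)=\min\{i\ge i(r-):W_i\not\subset J_r\}.
\]
It moves only at walls of length at least $2\eps$. We say that the steps between $i(r-)$ and $i(r)$ are \textit{read} at time $r$, and we set $c(r)=\eps w_{i(r)}$. Whenever the index moves, $c(r)$ belongs to the closure of $J_r$.

We cut time into \textit{cycles} of three possibly empty phases. In each of them, $c$ denotes the value of $c(\cdot)$ at the start of the phase.
\begin{itemize}
\item[(A)] Wait until $X$ passes above $c+2\eps$.
\item[(B)] Wait until $X$ passes below $c-2\eps$.
\item[(C)] Wait until $X\ge c-\eps$.
\end{itemize}
An initial phase (C) precedes the first cycle. By the previous observation, $X\ge c-\eps$ at the start of each phase (A), and $X\ge c$ at the start of each phase (B). In particular the cycles do not accumulate.

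If a cycle reads no down step, then $X\le c+\eps$ at the start of the next one. Indeed its phase (C) starts below the window, and if it ends by a jump over the window, then the index moves up until the top of the window exceeds $X$.

\smallskip
\textit{The gain of a cycle.} We attach to each cycle a variable $\Gamma\in[0,K]$.

Suppose that (b) holds in Lemma~\ref{l:push}. If the cycle starts with $X>c+\eps$, set $\Gamma=K$. Otherwise phase (A) is a passage from a distance $d\in[\eps,3\eps]$, with undershoot $B$ and overshoot $O$, and we set $\Gamma=((O/\eps)\wedge K)\mathbf 1_{B>3\eps}$. When $B>3\eps$, the last wall of the phase contains all the windows centered in $[c,c+\eps+O]$.

Suppose instead that (a) holds, and consider the first time in phase (B) at which $X\le c+M\eps$. If $X\le c-\eps$ at that time, set $\Gamma=M$. The wall then contains the windows centered at $c,\ldots,c+(M-1)\eps$. Otherwise the rest of the phase is a downward passage from a distance $d\in[\eps,(M+2)\eps]$, with undershoot $B$, and we set $\Gamma=((B/\eps)\wedge K-3)^+$. The last wall of the phase contains all the windows centered in $[c,c+B-3\eps]$.

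In both cases, the strong \textsc{Markov} property shows that $\Gamma$ has conditional mean at least $M-3\ge M/2$ given the previous cycles. Moreover a cycle reads at least $\Gamma$ steps, unless it is the first one, or a down step is read during this cycle or the previous one. So if $N$ cycles are completed while the index is at most $m$, then
\[
\Gamma_1+\cdots+\Gamma_N\le m+K(2\beta+1).
\]

\smallskip
\textit{A union bound.} Choose $\kappa\in(0,1/(2K))$ so small that, for every $m$, at most $e^{m/(2K^2)}$ sequences of $m$ steps have at most $\kappa m$ down steps. If $\beta\le\kappa m$ and $m\ge K$, the last bound is at most $3m$. Take $N=\lceil12m/M\rceil$. The \textsc{Azuma-Hoeffding} inequality gives
\[
\P(\Gamma_1+\cdots+\Gamma_N\le3m)\le\exp\Bigl(-\frac{NM^2}{8K^2}\Bigr)\le e^{-m/K^2}.
\]
We sum this over all the words with $m\ge\eps^{-1/2}$, $\beta\le\kappa m$ and $|w_0|\le\eps^{-2}$. The sum tends to $0$ with $\eps$. Hence, almost surely, there are arbitrarily small $\eps$ such that \textit{each of these words completes fewer than $\lceil12m/M\rceil$ cycles while its index is at most $m$}. We take such an $\eps$.

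\smallskip
\textit{Construction of the staircase.} Let $g$ be a path on $[s,t]$. Lemma~\ref{l:word} gives a word of length $m_0$ with $\beta$ down steps, and a map $j$. Add up steps to reach the length $m=\lceil m_0+\beta/\kappa+\eps^{-1/2}\rceil$. For small $\eps$, the resulting word is one of those above.

Since $g(r)\in W_{j(r)}\setminus J_r$, the window $W_{j(r)}$ is never contained in $J_r$. By induction on the moves of the index, $i(r)\le j(r)\le m_0$ on $[s,t]$. So at most $12m/M$ cycles are completed by time $t$.

Consider the staircase that stays at level $c+2\eps$, $c-2\eps$ or $c-\eps$ during a phase (A), (B) or (C) respectively. It lies on one side of the graph throughout each phase. At a time $r$ when a phase ends, it crosses the wall at a level in $W_{i(r)}\setminus J_r$. At time $t$, it joins $g(t)$ by following the unread part of the first $m_0$ steps. Each phase adds at most $6\eps$ to the length of the word, so
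\[
D(s,g(s);t,g(t))\le\eps m_0+18\eps\cdot\frac{12m}M+O(\eps).
\]
Letting $\eps\to0$ and using the bounds of Lemma~\ref{l:word}, we get
\[
e(g;s,t)\le\frac{216}M\Bigl(\Var(g)+\frac{\Var^-(g)}\kappa\Bigr).
\]
The constant $\kappa$ depends only on $M$ and the law of $X$, so the result follows by taking $M\ge216/\eta$.
\end{proof}

\end{document}
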